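# Brownian Motions with One-Sided Collisions: The Lévy 5/3 Heat Peak

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonlinear fluctuating hydrodynamics predicts that a conserved field whose current is quadratic in a KPZ mode spreads by a totally asymmetric stable law of index 5/3. We prove this for a nearest neighbor dynamics in which no parameter is scaled. The system consists of parallel lanes of Brownian motions with one-sided collisions, indexed by a lattice of dimension $d\ge3$. The particles drive a conserved heat field and are in turn driven by it. The amplitude of the heat peak is given by the variance of the Airy$_{\rm stat}$ process. It agrees with the prediction of van Beijeren and exceeds the mode-coupling value by 16%. The main step is to show that the feedback, although of order one, does not change the limit.

## 1 Introduction

Take Brownian particles on the line, each reflected from its left neighbor, and start them from a Poisson process. Ferrari, Spohn and Weiss [5] proved that the fluctuations along the characteristic converge to the Airy$_{\rm stat}$ process. The gaps thus form a sound mode in the KPZ class.

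Most physical systems have further conserved fields. Van Beijeren [1] and Spohn [16] predicted that a KPZ sound mode makes heat spread as $t^{3/5}$, with a Lévy 5/3 profile. For a single direction of sound the profile should be totally asymmetric [17]. This is the accepted explanation of anomalous heat conduction along one-dimensional structures.

The known derivations of stable laws rest on linear dynamics. Harmonic chains with conservative noise give the index 3/2 [2, 8], and so do chains with vanishing anharmonicity [6]. The index 5/3 occurs for harmonic oscillators in a magnetic field [15], where it comes from the dispersion relation. Deriving it from a KPZ mode is stated as an open problem in [3]. The obstacle is that heat acts back on sound, which destroys both exact solvability and monotonicity.

We derive the 5/3 law, with its amplitude, for an array of lanes. Every lane carries particles and heat, coupled with an arbitrary fixed strength. Neighboring lanes exchange heat at an arbitrary fixed rate. The array must have dimension $d\ge3$, because we use that heat can escape from a lane. **The cases $d\le2$, including the single chain, are not settled here.**

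The proof is based on the following picture. An observable at a late time depends mainly on the particles from which many maximizing paths start. These sit at peaks of the initial profile. For the time-reversed dynamics the relevant particles sit in valleys. A local perturbation cannot turn a peak into a valley, and so every order of perturbation theory in the feedback vanishes in the limit. Analytic continuation then gives the result at full coupling.

Comparing a system with a solvable one through their Dirichlet forms is an idea of Quastel and Valkó [14], pursued further in [13]. We use none of their results. We also borrow Tartar's oscillating test functions from homogenization, the multiscale Boltzmann–Gibbs argument of [7], and the exit point argument of [4].

## 2 Main results

Let $d\ge3$ and $\mathbb T=(\mathbb Z/N\mathbb Z)^d$. Lane $y\in\mathbb T$ has particles $x_{0,y}\le\dots\le x_{N,y}$, with gaps $u_{n,y}=x_{n,y}-x_{n-1,y}$. It has heat variables $\theta_{n,y}\in\mathbb R$, with $\theta_{0,y}=\theta_{N,y}=0$.

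Fix $W\in C^2(\mathbb R_+)$ with $W(0)=0$ and $W,W',W''$ bounded. Put $w=W'$ and, omitting the lane,
$$\Omega_n=W(u_n+u_{n+1})-W(u_n)-W(u_{n+1}),\qquad \Omega_N=0 .$$
With $z=(n,y)$, the dynamics is
$$dx_0=dt+dB_0,\qquad dx_n=\theta_n\Omega_n\,dt+dB_n+dl_n\quad(1\le n\le N),\tag{2.1}$$
$$d\theta_z=\big(w(u_{n+1,y})-w(u_{n,y})\big)dt+\sum_{z'\sim z}\Big(\gamma_{zz'}(\theta_{z'}-\theta_z)dt+\sqrt{2\gamma_{zz'}}\,dB_{zz'}\Big)\quad(0<n<N).\tag{2.2}$$
The process $l_n$ reflects $x_n$ from $x_{n-1}$. The Brownian motions are independent, except that $B_{zz'}=-B_{z'z}$. The conductance $\gamma_{zz'}$ equals $\gamma_\parallel>0$ within a lane and $\gamma_\perp>0$ between lanes. We start from the invariant product measure $\mu$, under which the gaps are $\exp(1)$ and the heat variables are standard Gaussian.

Let $\bar w(s)=\int_0^\infty w(su)e^{-u}du$. For mean gap $s$ the formal Euler equations are
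$$\partial_ts=\partial_n\big(s^{-1}+\theta s^2\bar w'(s)\big),\qquad \partial_t\theta=\partial_n\bar w(s).$$
We assume
$$\bar w'(1)=0,\qquad \eta:=\tfrac12\bar w''(1)\neq0 .\tag{2.3}$$
Then gaps and heat are the normal modes, with velocities $1$ and $0$, and the couplings are those of the class (KPZ, 5/3-Lévy) of [17]. Any nonzero multiple of $w(u)=ue^{-u}$ is an example.

**Definition 2.1.** With $\mathcal A_{\rm stat}$ as in [5], set
$$\sigma^2=2\int_{\mathbb R}\big(\operatorname{Var}\mathcal A_{\rm stat}(r)-2|r|\big)dr,\qquad \kappa=\tfrac12\,\Gamma(\tfrac73)\,\sigma^2\eta^2 .$$
Let $X_t$ be the stable process with $\mathbb E_0\,e^{-pX_t}=e^{\kappa tp^{5/3}}$ for $p\ge0$. Let $\tau$ be its hitting time of $0$.

**Theorem 2.2.** *Let $L\to\infty$ and $N=N(L)\ge L^2$. For $\varphi,\psi\in C_c(0,\infty)$, locally uniformly in $t\ge0$,*
$$\frac1L\sum_{n,m}\sum_{y\in\mathbb T}\varphi(\tfrac nL)\,\psi(\tfrac mL)\,\mathbb E\big[\theta_{n,0}(0)\,\theta_{m,y}(tL^{5/3})\big]\longrightarrow\int_0^\infty\varphi(x)\,\mathbb E_x\big[\psi(X_t);\,t<\tau\big]dx .\tag{2.4}$$

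**Remark 2.3.** The killing comes from the heat bath at $n=0$. If $\varphi$ and $\psi$ are shifted away from it, the right side tends to the free Lévy peak.

**Remark 2.4.** In terms of the scaling function of [12], $\sigma^2=4\int r^2f_{\rm KPZ}(r)dr\approx2.0421$. Hence $\sqrt3\,\kappa\approx2.1056\,\eta^2$, which is the constant of [1]. Mode coupling [17, (3.12)] gives $\sqrt3\,\Gamma(\frac13)\int f_{\rm KPZ}^2\approx1.81$ in its place.

To state the two ingredients of the proof we need some notation. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mu)$. Put $\partial_z=\partial/\partial x_z$ and $D_z=\partial/\partial\theta_z$, with $D_z=0$ for $n=0,N$. For a bond $e=zz'$ put $D_e=D_{z'}-D_z$. A missing lane index means lane $0$, and $w_n=w(u_n)-\bar w(1)$. The form of the dynamics is $\mathcal E=\mathcal E^0+\mathcal X$, where
$$\mathcal E^0(g,G)=\sum_{z:\,n\ge1}\Big\langle\partial_zg,\frac{\partial G}{\partial u_z}\Big\rangle+\sum_e\gamma_e\langle D_eg,D_eG\rangle,\qquad \mathcal X(g,G)=\sum_z\langle\Omega_z,\;D_zg\,\partial_zG-\partial_zg\,D_zG\rangle .$$
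The energy is
$$\|g\|_1^2:=\mathcal E(g,g)=\tfrac12\sum_z\|\partial_zg\|^2+\sum_e\gamma_e\|D_eg\|^2 .$$
All limits refer to $L\to\infty$. Terms of size $O(e^{-c\sqrt N})$ are called *negligible*. They arise only from cutting off $e^{-pn/L}$ at $n=N$.

**Proposition 2.5.** *Fix $p>0$, and let $\varepsilon=p/L$ and $b_n=e^{-\varepsilon n}$. There is a function $f$ of the gaps of lane $0$ such that:*

*(a) $\|f\|=O(L^{7/6})$ and $\|f\|_1=O(L^{2/3})$.*

*(b) For every function $G$ of these gaps,*
$$\Big|\mathcal E^0(f,G)-\sum_nb_n\langle w_n,G\rangle\Big|\le CL^{1/2}\big(\|G\|_1\log L+L^{-1}\|G\|\big).$$

*(c) Up to a negligible term, $\langle w_n,f\rangle=\kappa_L\,\varepsilon^{-1/3}b_n$, where $\kappa_L\to\kappa$ does not depend on $n$.*

For a sequence $c$ write $\Theta(c)=\sum_{n,y}c_n\theta_{n,y}$. Fix $\lambda>0$, put $\varphi_n=\varphi(n/L)$, and let $G_L$ solve
$$\lambda L^{-5/3}\langle g,G_L\rangle+\mathcal E(g,G_L)=L^{-5/3}\langle g,\Theta(\varphi)\rangle\quad\text{for all }g\in H^1(\mu).\tag{2.5}$$
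The function $G_L$ has mean zero and is invariant under the shifts $\tau_y$ of the lanes. Set $a_n=\langle\theta_n,G_L\rangle=\mathbb E\,D_nG_L$. Taking $g=G_L$ gives
$$\|G_L\|^2\le CN^dL,\qquad \|G_L\|_1^2\le CN^dL^{-2/3},\qquad \sum_na_n^2\le CL .\tag{2.6}$$

**Proposition 2.6.** *For the function $f$ constructed in Proposition 2.5,*
$$\sum_n\langle\Omega_n\partial_nf,\;D_nG_L-a_n\rangle=o(L^{1/3}).$$

This sum is the feedback. Energy estimates alone give $O(L^{1/3})$, which is the order of the main term.

## 3 Dynamics and last passage percolation

### 3.1 The form of the dynamics

The Skorokhod map is Lipschitz, and the drifts are locally Lipschitz with linear growth. Hence (2.1)–(2.2) has a unique strong solution. The function $\Omega_n$ vanishes when $u_nu_{n+1}=0$, and $\partial_n\Omega_n=w_{n+1}-w_n$. Therefore
$$\langle\Omega_n,\partial_nG\rangle=\langle w_n-w_{n+1},G\rangle,\qquad 0<n<N.\tag{3.1}$$

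Let $\mathcal L$ be the generator. Integration by parts and (3.1) give $\mathcal E(g,G)=-\langle\mathcal Lg,G\rangle$ for smooth $g$ with $\partial_zg=0$ on $\{u_z=0\}$. For fixed $N$, the form $\mathcal E$ is bounded on $H^1(\mu)$, and $\|\cdot\|_1$ is equivalent to the gradient norm. So $\mathcal E$ is a regular, local, non-symmetric Dirichlet form [11]. Its diffusion avoids the faces of codimension two, which have zero capacity, and thus solves (2.1)–(2.2).

It follows that the transition semigroup $P_t$ is the semigroup of $\mathcal E$. The measure $\mu$ is invariant because $\mathcal E(g,1)=0$. The mirror map $u_n\mapsto u_{N+1-n}$, $\theta_n\mapsto\theta_{N-n}$ exchanges the arguments of $\mathcal E$. Hence the adjoint $P_t^*$ is the mirror image of $P_t$.

### 3.2 The uncoupled lane

In the rest of this section there is no heat field. We use the following facts on the infinite system with $x_0(0)=0$ and $\exp(1)$ gaps [5, Theorem 2.2, Sections 3 and 7].

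* One has $x_m(t)=\max_{k\le m}\{x_k(0)+Y_{k,m}(t)\}$, where $Y_{k,m}$ is the Brownian last passage time.
* Each $x_n(t)-x_n(0)-t$ is a Brownian motion. For $n=0$ it is independent of the gaps and the noise to the right. A finite lane is thus a marginal of the infinite system.
* For $m=\lfloor t+2rt^{2/3}\rfloor$, the variable $t^{-1/3}(x_m(t)-m-t)$ converges in law to $\mathcal A_{\rm stat}(r)$.

Let $Z_m(t)$ be the maximizing $k$. It is nondecreasing in $m$. Put $Q_n(t)=\min\{m:Z_m(t)\ge n\}$ and $Q=Q_1$. Then $\partial u_m(t)/\partial u_n(0)=\mathbf 1\{Q_n(t)=m\}$. Integration by parts shows that
$$S(k,t):=\operatorname{Cov}\big(u_{1+k}(t),u_1(0)\big)=\mathbb E\big[u_1(0);\,Q(t)=1+k\big],$$
which is a probability distribution on $k\ge0$.

**Lemma 3.1.** *For $s,t>0$,*
$$\mathbb P\big(|Q(t)-t|>s+2\big)\le2e^{-c\min\{s^3/t^2,\,s\}}.\tag{3.2}$$
*Moreover $\sum_kkS(k,t)=t$, and $t^{-4/3}\sum_k(k-t)^2S(k,t)\to\sigma^2$ as $t\to\infty$.*

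*Proof.* Let $X(\rho,\rho')$ be the value of $x_m(t)$ when $x_0$ has drift $\rho$ and the initial gaps to its right are divided by $\rho'$. Write it as $x_0(t)+\sum_{i=1}^mu_i(t)$. By Girsanov's theorem the factor $e^{(\rho'-\rho)x_0(t)}$ changes the drift to $\rho'$, which makes the gaps stationary. Hence
$$\mathbb E\,e^{(\rho'-\rho)X(\rho,\rho')}=e^{F(\rho')-F(\rho)},\qquad F(\rho)=m\log\rho+\rho^2t/2 .\tag{3.3}$$

Let $0<h<\frac12$. On $\{Z_m\le0\}$ one has $X(1+h,1+2h)=X(1+h,1)$. By Cauchy–Schwarz and (3.3),
$$\mathbb P(Z_m\le0)^2\le e^{F(1+2h)-2F(1+h)+F(1)}.$$
On $\{Z_m\ge1\}$ one has $X(1-2h,1-h)=X(1,1-h)$, so that
$$\mathbb P(Z_m\ge1)^2\le e^{-F(1-2h)+2F(1-h)-F(1)}.$$
Since $F''(\rho)=t-m/\rho^2$, the choice $h=c|m-t|/(m+t)$ gives (3.2).

Next write $x_m(t)=x_0(t)+\sum_{i=1}^mu_i(t)=\sum_{i=1}^mu_i(0)+\Delta_m$, where $\Delta_m=x_m(t)-x_m(0)$. Computing the variances of $\Delta_m$ and of $\sum u_i(t)$ from this identity gives
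$$\operatorname{Var}x_m(t)=t-m+2\sum_k(m-k)_+S(k,t)=m-t+2\operatorname{Cov}(\Delta_0,\Delta_m).$$
The sequence $\Delta_m$ is a factor of an i.i.d. sequence, so the covariance vanishes as $m\to\infty$. Thus $\sum kS(k,t)=t$ and $\operatorname{Var}x_m(t)=\sum_k|k-m|S(k,t)$.

For $m=\lfloor t+2rt^{2/3}\rfloor$, the variable $t^{-1/3}(x_m(t)-m-t)$ has bounded moments. For the upper tail use $x_m(t)\le\max\{X(1,1+h),X(1-h,1)\}$ and (3.3) with $h=t^{-1/3}$. For the lower tail use $x_m(t)\ge Y_{1,m}(t)$ and the bound $\mathbb P(Y_{1,m}(t)\le2\sqrt{mt}(1-s))\le Ce^{-cm^2s^3}$, $0<s\le1$, for the largest GUE eigenvalue [10]. Below zero the bound $x_m(t)\ge x_0(t)$ suffices. Hence $t^{-2/3}\operatorname{Var}x_m(t)\to\operatorname{Var}\mathcal A_{\rm stat}(r)$. Finally,
$$\sum_k(k-t)^2S(k,t)=\int_{\mathbb R}\Big(\sum_k|k-m|S(k,t)-|t-m|\Big)dm,$$
and (3.2) justifies dominated convergence. ∎

The next lemma says that a typical particle has almost no influence at late times, even after averaging over the noise. For a probability measure $\pi$ on $\mathbb R_+$ let
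$$\Phi^\pi_n=\int\pi(dt)\sum_m\mathbb P\big(Z_m(t)=n\mid u(0)\big).$$
By stationarity $\mathbb E\,\Phi_n^\pi=1$.

**Lemma 3.2.** *There are finite convex combinations $\pi_j$ of exponential laws with rates at most $1/j$ such that $\Phi_0^{\pi_j}\to0$ almost surely.*

*Proof.* For a nonnegative, shift covariant field $h_m(u)$ define
$$(\Pi_th)_n=\mathbb E\Big[\sum_m\mathbf 1\{Z_m(t)=n\}\,h_m(u(t))\Bigm|u(0)\Big].$$
This is a semigroup which preserves the mean. By Komlós' theorem [9] we can choose $\pi_j$ so that $\Phi^{\pi_j}=\int\Pi_t1\,\pi_j(dt)$ converges almost surely to a field $h$ with mean $c\le1$. We have $\Pi_t\Phi^{\pi_j}\le e^{t/j}\Phi^{\pi_j}$, so Fatou's lemma gives $\Pi_th\le h$.

Suppose $c>0$, and let $\ell=\lfloor t^{2/3}\rfloor$ with $t$ large. Multiply the $\ell$ gaps to the left of $x_0$ by $1+A\ell^{-1/2}$, and the $\ell$ gaps to its right by $1-A\ell^{-1/2}$. This lowers every $x_k$ with $|k|\ge\ell$ by $(A+o(1))\ell^{1/2}$.

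For $m=\lfloor t\rfloor\pm4\ell$, the variable $t^{-1/3}(x_m(t)-Y_{0,m}(t))$ is tight in the original system. So for large $A$ the modified system satisfies, with probability at least $0.9$,
$$|Z_m(t)|<\ell\quad\text{whenever }|m-\lfloor t\rfloor|\le4\ell .$$
The modified law has a density bounded in $L^2$. By the ergodic theorem, under this law too, $\ell^{-1}\sum_{|n|<\ell}h_n\to2c$ and $\ell^{-1}\sum_{|m-\lfloor t\rfloor|\le4\ell}h_m(u(t))\to8c$ in probability. Summing $\Pi_th\le h$ over $|n|<\ell$ now gives $0.9\cdot8c\le2c$, a contradiction. ∎

## 4 The corrector – Proof of Proposition 2.5

Consider one uncoupled finite lane. Its current, with the linear part removed, is the functional
$$j_n(G)=\langle u_n-1,G\rangle-\mathbb E\frac{\partial G}{\partial u_n}=\mathbb E[G\mid u_n=0]-\mathbb EG+\langle u_n-1,G\rangle .$$

*Proof of Proposition 2.5.* Set $b_n=0$ for $n>N$, and
$$f^\circ=\int_0^\infty P_t\Big(\sum_nb_n(u_n-1)\Big)dt-\sum_nb_n(x_n-x_0-n),\qquad f=\eta f^\circ .$$
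Then
$$\mathcal E^0(f^\circ,G)=\sum_nb_nj_n(G),\tag{4.1}$$
and (b) follows from Lemma 4.1 below. Differentiation gives, for $n\ge1$,
$$\frac{\partial f^\circ}{\partial u_n}=\mathbb E\Big[\int_0^\infty b_{Q_n(t)}dt\Bigm|u\Big]-\sum_{m\ge n}b_m,\tag{4.2}$$
$$\partial_nf^\circ=\Psi_n-b_n,\qquad \Psi_n:=\sum_{m=n}^N(b_m-b_{m+1})\int_0^\infty\mathbb P(Z_m(t)=n\mid u)\,dt .\tag{4.3}$$
By (3.2), the norm of (4.2) is $O(L^{2/3})b_n$, up to a negligible term. The Poincaré inequality for exponential variables gives $\|f^\circ\|^2=O(L^{7/3})$.

Taking $G=u_n$ in (4.1) shows that $\mathbb E\,\partial_nf^\circ=0$. Hence $\mathbb E\Psi_n=b_n$ and, up to a negligible term,
$$j_n(f^\circ)=\langle u_n-1,f^\circ\rangle=b_n\Big(\int_0^\infty\sum_ke^{-\varepsilon k}S(k,t)\,dt-\frac1{1-e^{-\varepsilon}}\Big).$$
Expand $e^{-\varepsilon k}$ to second order at $k=t$. By (3.2) the remainder contributes $O(\varepsilon^3(1+t^2)e^{-\varepsilon t/2})$, whose integral is bounded. By Lemma 3.1 the bracket equals
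$$(1+o(1))\,\tfrac12\sigma^2\varepsilon^2\int_0^\infty t^{4/3}e^{-\varepsilon t}dt=\big(\kappa\eta^{-2}+o(1)\big)\varepsilon^{-1/3}.$$
Thus $\|f\|_1^2=(\kappa+o(1))\varepsilon^{-1/3}\sum b_n^2$, which completes (a).

Integration by parts writes $\langle w_n,f^\circ\rangle$ as the mean of (4.2) times a bounded function of $u_n$. By stationarity in $n$ it is therefore proportional to $b_n$, up to a negligible term. Taking $G=f$ in (b) gives
$$\sum_nb_n\langle w_n,f\rangle=\|f\|_1^2+O(L^{7/6}\log L).$$
This identifies the constant and proves (c). ∎

**Lemma 4.1.** *Let $r_n(G)=\langle w_n,G\rangle-\eta j_n(G)$. Then*
$$\Big|\sum_nb_nr_n(G)\Big|\le C\|b\|_{\ell^2}\big(\|G\|_1\log L+L^{-1}\|G\|\big).$$

*Proof.* For an interval $I$ of $k\ge8$ gaps, let $s_I$ be their sum. Let $\mathbb E_I$ condition on $s_I$ and on the other gaps. Then
$$\mathbb E_I(G-\mathbb E_IG)^2\le Cs_I^2\sum_{i,i+1\in I}\mathbb E_I|\partial_iG|^2 .\tag{4.4}$$
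To see this, take a function $\phi$ on the unit simplex and apply the Poincaré inequality for exponentials to $\phi(u/s_I)$. The resulting bound is $Ck^{-2}\cdot k\,\mathbb E\max_{i,j}|\phi_i-\phi_j|^2\le C\sum_i\mathbb E|\phi_i-\phi_{i+1}|^2$, where the $\phi_i$ are the partial derivatives.

Let $\hat r_q$ be the value of $r_n$ on the Laguerre polynomial ${\rm La}_q(u_n)$. We have $j_n({\rm La}_q)=\mathbf 1\{q\ge2\}$ and $\bar w(s)=\sum_q\langle w,{\rm La}_q\rangle(1-s)^q$. So $\hat r_q$ is bounded, and it vanishes for $q\le2$ by (2.3). For $n\in I$, the addition formula for Laguerre polynomials gives $r_n(\mathbb E_IG)=\langle h_I,G\rangle$ with
$$h_I=\sum_{q\ge3}\hat r_q\binom{q+k-1}{q}^{-1}{\rm La}_q^{(k-1)}(s_I).$$
The binomial coefficient is the squared norm of the polynomial, and it is at least $ck^3q^7$. With the three-term recurrence this yields $\|h_I\|\le Ck^{-3/2}$ and $\|s_Ih_I\|\le Ck^{-1/2}$.

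For each $n$ choose nested intervals containing $n$, of lengths $8,16,\dots$, up to order $L$. Let $\mathcal D_I=\sum_{i,i+1\in I}\|\partial_iG\|^2$. For the first interval, (4.4) and the trace inequality on the simplex give $|r_n(G-\mathbb E_IG)|\le C\mathcal D_I^{1/2}$. For consecutive intervals $I\subset I'$ with $|I|=k$,
$$|\langle h_I-h_{I'},G\rangle|=|\langle h_I,G-\mathbb E_{I'}G\rangle|\le C\|s_{I'}h_I\|\,\mathcal D_{I'}^{1/2}\le C(\mathcal D_{I'}/k)^{1/2}.$$
Summed against $b_n$, each of the $O(\log L)$ scales contributes at most $C\|b\|_{\ell^2}\|G\|_1$. At the last scale, functions $h_I$ with disjoint intervals are orthogonal. So $\|\sum_nb_nh_{I}\|\le CL^{-1}\|b\|_{\ell^2}$ there. ∎

## 5 Peaks and valleys

In this section and the next we fix a finite set $\Lambda\ni0$ of lanes, and constants may depend on it. All functions depend only on the configuration $\omega$ in these lanes.

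Restricted to such functions, $\mathcal E^\alpha=\mathcal E^0+\alpha\mathcal X$ with $\alpha\in\mathbb R$ is the form of the dynamics with coupling $\alpha W$ and heat baths around $\Lambda$. Let $P_t^\alpha$ be its semigroup. Let $|\nabla_nG|$ be the Euclidean norm of $(\partial_{n,y}G,D_{n,y}G)_{y\in\Lambda}$. Because of the baths, uniformly in $N$,
$$\|G\|_1^2\asymp\sum_n\|\nabla_nG\|^2,\qquad|\mathcal X(g,G)|\le C\|g\|_1\|G\|_1 .\tag{5.1}$$

Let $\Phi^j_{n,y}$ be the analogue of $\Phi^{\pi_j}_n$ for the adjoint uncoupled dynamics in the finite lane $y$. For that dynamics the maximum in Section 3.2 is replaced by a minimum over the particles to the right.

Call $(n',\omega')$ *$A$-close to $(n,\omega)$ in lane $y$* if $|n'-n|\le A$ and, in that lane,
$$|(x_i'-x_n')-(x_i-x_n)|\le A(1+|i-n|)^{2/5}\quad\text{for all }i .$$
This relation is transitive if $A$ is allowed to increase. All objects below are sequences indexed by $L$.

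**Definition 5.1.** A *weight* is a family $\xi_n(\omega)\ge0$ with $\sum_n\|\xi_n\|^2$ bounded. It defines the measure $\mathfrak m_\xi=\xi_n^2(\omega)\mu(d\omega)$ on pairs $(n,\omega)$. The weight is *thin* if it satisfies (W1) and (W2), and *marked* if it also satisfies (W3).

(W1) For some constant $A$, the least $K\ge2$ such that
$$|x_{i,y}-x_{n,y}-(i-n)|\le A(K+|i-n|^{2/3}),\qquad|\theta_{i,y}|\le A\log(K+|i-n|)$$
for all $i,y$ has bounded moments of every order under $\mathfrak m_\xi$.

(W2) For all $A,\delta>0$ and large $L$ there are events $F_n$, depending only on the gaps of lane $0$, with $\mu(F_n)\le\delta$ and the following property. Outside a set of $\mathfrak m_\xi$-measure $\delta$, every pair $(n',\omega')$ that is $A$-close to $(n,\omega)$ in lane $0$ has $\omega'\in F_{n'}$.

(W3) For all $A,\delta>0$ and $y\in\Lambda$,
$$\lim_{j\to\infty}\limsup_{L\to\infty}\mathfrak m_\xi\big\{\Phi^j_{n',y}(\omega')>\delta\text{ for some }(n',\omega')\text{ that is $A$-close in lane }y\big\}=0 .$$

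A linear functional $v$ is thin, or marked, if $|v(G)|\le\sum_n\langle\xi_n,|\nabla_nG|\rangle$ for such a weight. A function $g$ is identified with $\langle g,\cdot\rangle$.

Both classes are vector spaces. Splitting the weight according to $F_n$ gives the following consequence of (W2). Let $v$ be thin, and suppose $|\nabla_nG|\le\beta_n$, where $\beta_n$ is independent of the gaps of lane $0$ and $\sum\|\beta_n\|^2$ is bounded. Then
$$v(G)\to0 .\tag{5.2}$$

A *step* is a $\mu$-preserving Markov operator of one of two kinds.

(i) It is $P^\alpha_t$ or its adjoint, averaged over $t$ in a fixed bounded interval. It may be the dynamics of a subset of the lanes, the others being frozen.

(ii) It resamples the gaps of some lanes other than $0$. It also replaces each vector $\theta_{n,\cdot}$ by $\mathsf M\theta_{n,\cdot}+(1-\mathsf M\mathsf M^T)^{1/2}\tilde\theta_{n,\cdot}$, where $\mathsf M$ is a fixed contraction and $\tilde\theta$ is an independent copy of $\theta$.

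**Lemma 5.2.** *If $v$ is thin and $\mathsf P$ is a step, then $G\mapsto v(\mathsf PG)$ is thin. Steps of kind (i) also preserve marked functionals.*

*Proof.* Realize the step as a random map $\omega\mapsto\omega'$. Fix $(n,\omega)$, count labels from $n$, and let $K$ be as in (W1). We claim that there is a random $K'\ge K$, with bounded conditional moments of $K'/K$, such that:

1. $(n,\omega')$ satisfies the bounds of (W1) with $K'$ and a larger constant $A$.
2. $|x_i'-x_i|\le CK'(1+|i|)^{2/5}$ in the lanes that are not resampled.
3. For every $q$, the local Lipschitz constant $J_i$ of the variables of $\omega'$ at label $i$, with respect to those of $\omega$ at label $0$, is at most $C_qK'^{C_q}(1+|i|)^{-q}$.

For kind (ii) this is clear. For kind (i) it suffices by symmetry to treat $P_t^\alpha$ with $t\le T$. By Gaussian concentration we can choose $K'$ so that, on $[0,T]$,
$$|B_i|\le\log(K'+|i|),\qquad Y_{k,i}\le\sqrt{i-k+1}\,\log(K'+|i|+|k|),$$
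and so that the stochastic convolution in (2.2) obeys the first bound too. Since $w$ is bounded, $|\theta_i|\le C\log(K'+|i|)$ on $[0,T]$. The same bound then holds for the drifts.

The position $x_i(t)$ is given by the last passage formula, with the drifts added along the path. Compare the term $k$ with the term $k=i$ and use (W1). This shows that a maximizing path starts within distance $\rho_i=C(K'+|i|^{2/3})$ of $i$. Hence $|x_i'-x_i|\le C\rho_i^{1/2}\log(K'+|i|)$, which gives claims 1 and 2.

For two nearby initial conditions with the same noise, let $\Delta_i(t)$ be the largest difference of the variables at label $i$. Then
$$\Delta_i(t)\le\max_{|k-i|\le\rho_i}\Delta_k(0)+C\log(K'+|i|)\int_0^t\max_{|k-i|\le\rho_i+1}\Delta_k(s)\,ds .$$
Each move $i\to k$ changes $(K'^{3/2}+|i|)^{1/3}$ by $O(1)$. So a chain of $m$ moves that ends at $0$ stays within distance $C(K'+m)^3$ of $0$. Iterating the inequality gives
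$$(1+|i|)^qJ_i\le C_q\sum_{m\ge0}(K'+m)^{3q}\,\frac{(C\log(K'+m))^m}{m!}\le C_qK'^{C_q},$$
which is claim 3.

Return to the original labels, and write $J_{nn'}$ for these constants. We have $|\nabla_n\mathsf PG|\le\mathbb E[\sum_{n'}J_{nn'}|\nabla_{n'}G|(\omega')\mid\omega]$. So if $\xi$ is a weight for $v$, then $\xi'_{n'}=\mathbb E[\sum_n\xi_nJ_{nn'}\mid\omega']$ is a weight for $v\circ\mathsf P$. By Cauchy–Schwarz, for every $H\ge0$,
$$\int H\,d\mathfrak m_{\xi'}\le C\sum_{n,n'}\mathbb E\big[\xi_n^2\,(1+|n-n'|)^2J_{nn'}^2\,H(n',\omega')\big].$$
Claims 1 and 3 now give (W1) for $\xi'$. They also show that the region $K'+|n-n'|>A'$ has uniformly small mass when $A'$ is large. On its complement $J$ is bounded and, by claim 2, $(n',\omega')$ is close to $(n,\omega)$. So (W2) and (W3) follow by transitivity. ∎

Let $\mathcal R_n$ be empty unless $L^{1/2}<n\le L^{3/2}$. For such $n$, let it be the event that $|x_i-x_n-(i-n)|\le|i-n|^{3/5}$ whenever $|i-n|\ge L^{1/2}/2$.

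**Lemma 5.3.** *The weight $\xi_n=L^{-2/3}\Psi_n\mathbf 1_{\mathcal R_n}$ is marked, and $\sum_n\|\Psi_n\mathbf 1_{\mathcal R_n^c}\|^2=o(L^{4/3})$.*

*Proof.* Section 4 gives $\sum\|\Psi_n\|^2=O(L^{4/3})$, and (3.2) gives $\|\Psi_n\|_{L^4}\le CLb_n$. Up to a negligible term, $\mathbb E[\Psi_{n+k}\mid u_i,\,i>k]$ has the law of $e^{-\varepsilon k}\Psi_n$. Averaging over $k\le L$ yields $\|\Psi_n\|^2\le CL^{1/3}$ for $n\le L^{1/2}$. For $L^{1/2}<n\le L^{3/2}$ we have $\mu(\mathcal R_n^c)\le Ce^{-cL^{1/10}}$. These bounds prove the second assertion.

We use two properties of $\Psi_n$, both visible from (4.3). First, it is decreasing in the differences $x_i-x_n$. Second, for $M<n$,
$$x_i'-x_n'\le x_i-x_n\ \text{ for all }|i-n|>M\quad\Longrightarrow\quad\Psi_n(x)\le\sum_{|i-n|\le M}\Psi_i(x').\tag{5.3}$$
Indeed, if $n$ is the maximizer for $x$, then for $x'$ it beats every label outside the window. The function $\Phi^j$ has the same property with the first inequality reversed.

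*(W1).* The heat variables and the other lanes are independent of $\xi$, so only the positions in lane $0$ matter. For dyadic $M\le L^{1/2}$, let $\mathcal B_M$ be the event that, for one of the two signs and some $0<i<M$,
$$\Big|\frac{x_{n\pm i}-x_n}{x_{n\pm M}-x_n}-\frac iM\Big|>M^{-2/5}.$$
Condition on $x_n$ and on the $x_i$ with $|i-n|\ge M$. The remaining points are uniform order statistics, so $\mathcal B_M$ has conditional probability at most $Ce^{-cM^{1/5}}$. Apply (5.3) with $x'$ a conditionally independent copy of $x$, square, and sum over $n$. This gives $\mathfrak m_\xi(\mathcal B_M)\le CM^2e^{-cM^{1/5}}$.

Suppose that no $\mathcal B_M$ with $M\ge M_0$ occurs. Then the mean gaps on the scales $M/2$ and $M$ have ratio $1+O(M^{-2/5})$. On the top scale the mean gap is $1+O(M^{-2/5})$, by the definition of $\mathcal R_n$. Hence $|x_{n+i}-x_n-i|\le C\max\{|i|,M_0\}^{3/5}$ for all $i$, and (W1) follows.

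For the other two properties we use a deformation. For $i\ge1$, let $\mathcal T^\pm$ multiply $u_{n+i}$ by $1\pm\frac12i^{-0.55}$ and $u_{n+1-i}$ by $1\mp\frac12i^{-0.55}$. The image of $\mu$ has a density bounded in $L^2$, uniformly in $n$ and $N$. With $\mu$-probability tending to one as $M\to\infty$, the map $\mathcal T^+$ raises every $x_i-x_n$ with $|i-n|>M$ by at least $|i-n|^{0.44}$, and $\mathcal T^-$ lowers it by as much. Note that $0.44>2/5$.

*(W2).* Since $\mathbb E\Psi_n\le1$ and $\sum_n\mathbb E\Psi_n=O(L)$, we have $\mathfrak m_\xi(\Psi_n\le L^{1/4})\to0$. Let $F_{n'}$ be the set of $\omega'$ such that $(n',\omega')$ is $A$-close in lane $0$ to some $(n,\omega)$ with $\omega\in\mathcal R_n$ and $\Psi_n(\omega)>L^{1/4}$. Outside a set of small probability, (5.3) shows that $\omega'\in F_{n'}$ implies
$$\sum_{|i-n|\le M}\Psi_i(\mathcal T^-x')>L^{1/4}$$
for one of the at most $2A+1$ possible values of $n$. By Markov's inequality and the density bound, the probability of this tends to zero.

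*(W3).* By (W1), the differences $x_{n'}-x_n$ with $|n'-n|\le A$ are tight under $\mathfrak m_\xi$. So for large $A'$ the event in (W3) is contained, up to small measure, in the following event $\mathcal B$. There is a pair $(n',x')$ with $|n'-n|\le A$ and $\Phi^j_{n'}(x')>\delta$ such that
$$x_i'-x'_{n'}\le x_i-x_n+A'(1+|i-n|)^{2/5}\quad\text{for all }i .$$
The event $\mathcal B$ is increasing in the $x_i-x_n$, while $\Psi_n^2$ is decreasing. By Harris' inequality, or by independence if $y\ne0$,
$$\mathbb E[\Psi_n^2;\mathcal B]\le\|\Psi_n\|^2\,\mu(\mathcal B).$$
Outside a set of small probability, $\mathcal B$ implies $\sum_{|i-n|\le M}\Phi^j_i(\mathcal T^+x)>\delta$.

The function $\Phi^j_i$ is bounded by the conditional expectation, given the finite lane, of its version on the infinite line. For labels far from both ends, this conditional expectation is close in $L^1$ to that version. Lemma 3.2 and the density bound therefore give $\lim_j\limsup_L\max_n\mu(\mathcal B)=0$, the maximum being over $L^{1/2}<n\le L^{3/2}$. ∎

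## 6 Analytic continuation in the coupling

Put $\|v\|_{-1}=\sup_G|v(G)|/\|G\|_1$. For $\nu\ge0$, let $g=R^\alpha_\nu v$ be the mean zero solution of
$$\nu\langle g,\cdot\rangle+\mathcal E^\alpha(g,\cdot)=v .$$
For real $\alpha$ we have $\nu\|g\|^2+\|g\|_1^2\le\|v\|_{-1}^2$. We write $R_\nu=R^0_\nu$ and $\mathcal Xg=\mathcal X(g,\cdot)$. Approximation and closure of sequences always refer to $\limsup_L$ of the norm in question.

Let $\mathcal C$ be the space of sequences of functions that are bounded in $\|\cdot\|+\|\cdot\|_1$ and lie in the $L^2$-closure of the marked functions. With $\xi$ from Lemma 5.3, let
$$v_*(G)=\sum_n\langle\Omega_n\xi_n,D_nG\rangle,\qquad g_*=R_0^1v_* .$$
For a set $A$ of lanes, let $E_A$ be the conditional expectation given these lanes.

**Proposition 6.1.** *(a) For every $\delta>0$ there is $g\in\mathcal C$ such that, for large $L$,*
$$\|g-g_*\|_1+\|\mathcal E(g,\cdot)-v_*\|_{-1}\le\delta .$$

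*(b) For $y_0\neq0$, $y,y'\in\Lambda$ and $A,A'\subset\Lambda$,*
$$\sum_n\big\langle E_AD_{n,y}g_*,\;\tau_{y_0}E_{A'}D_{n,y'}g_*\big\rangle\to0 .$$

*Proof.* Let $\mathcal D$ be the $\|\cdot\|_{-1}$-closure of the bounded sequences of functionals $\mathcal E^0(g,\cdot)$ with $g\in\mathcal C$.

*Step 1. If $v$ is marked and $\nu>0$, then $g=R^\alpha_\nu v$ lies in $\mathcal C$.* Put
$$g_T=g-\int_T^{T+1}e^{-\nu s}P_s^\alpha g\,ds .$$
Since $\int_0^\infty\|P_s^\alpha g\|_1^2ds\le\|g\|^2$, we have $g_T\to g$ in $\|\cdot\|+\|\cdot\|_1$ as $T\to\infty$. Moreover,
$$\langle g_T,G\rangle=\int_T^{T+1}\!\!\int_0^se^{-\nu t}v(P_t^{\alpha*}G)\,dt\,ds,\tag{6.1}$$
$$\nu\langle g_T,G\rangle+\mathcal E^\alpha(g_T,G)=v(G)-\int_T^{T+1}e^{-\nu s}v(P_s^{\alpha*}G)\,ds .$$
By Lemma 5.2, both $g_T$ and $\mathcal E^\alpha(g_T,\cdot)$ are marked.

*Step 2. Marked functionals lie in $\mathcal D$.* Let $\bar P=\int P_t^{0*}\pi_j(dt)$, and let $Z^*_m$ be the minimizing label of the adjoint dynamics. In every lane,
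$$\partial_nP_t^{0*}G=\mathbb E\Big[\sum_m\mathbf 1\{Z^*_m(t)=n\}\,\partial_mG(\omega(t))\Bigm|\omega\Big].$$
Cauchy–Schwarz and stationarity give
$$\sum_n\mathbb E\big[|\partial_n\bar PG|^2;\;\Phi_n^j\le\delta\big]\le\delta\sum_m\|\partial_mG\|^2 .\tag{6.2}$$
Because of the baths, the heat gradient of $P^{0*}_tG$ decays exponentially in $t$. So the heat gradient of $\bar PG$ has norm at most $Cj^{-1}\|G\|_1$.

Let $v$ be marked, and take $j\ge1/\delta$ large. Split the weight according to whether $\max_y\Phi^j_{n,y}\le\delta$. By (W3) and the Hahn–Banach theorem, $v=v_1+v_2$, where $\|v_2\|_{-1}\le\delta$ and the weight of $v_1$ is supported on this set.

Write $\pi_j(dt)=\sum_ic_i\nu_ie^{-\nu_it}dt$ and put $g=\sum_ic_iR_{\nu_i}v_1$. Then $g\in\mathcal C$ by Step 1, and $\mathcal E^0(g,G)=v_1(G)-v_1(\bar PG)$. By (6.2) the last term is at most $C\sqrt\delta\,\|G\|_1$. Hence $v\in\mathcal D$.

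*Step 3. Every order of perturbation theory lies in $\mathcal D$.* By Steps 1 and 2,
$$\alpha\mathcal Xg_T=\mathcal E^\alpha(g_T,\cdot)-\mathcal E^0(g_T,\cdot)\in\mathcal D .$$
By (5.1) it follows that $\mathcal XR^\alpha_\nu v_*\in\mathcal D$ for $\nu>0$ and $\alpha\neq0$. For small $\alpha$ we have $R_\nu^\alpha=R_\nu\sum_k(-\alpha\mathcal XR_\nu)^k$, uniformly in $L$. Taking Taylor coefficients gives $(\mathcal XR_\nu)^kv_*\in\mathcal D$ for all $k$.

If $v=\mathcal E^0(g,\cdot)$, then $\|R_0v-R_\nu v\|_1=\|\nu R_\nu g\|_1\le\sqrt\nu\,\|g\|$. So for every $v\in\mathcal D$, $R_\nu v\to R_0v$ in energy as $\nu\to0$. By induction on $k$,
$$(\mathcal XR_\nu)^kv_*\to(\mathcal XR_0)^kv_*\in\mathcal D .$$

*Step 4. Proof of (a).* The operators $(1+\alpha\mathcal XR_0)^{-1}=1-\alpha\mathcal XR_0^\alpha$ are bounded, uniformly in $L$ and in $\alpha\in[0,1]$. So $v_\alpha=(1+\alpha\mathcal XR_0)^{-1}v_*$ is analytic on $[0,1]$, with a uniform radius of convergence. It lies in $\mathcal D$ for small $\alpha$ by Step 3, and therefore also for $\alpha=1$.

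Choose $g\in\mathcal C$ with $\|\mathcal E^0(g,\cdot)-v_1\|_{-1}\le\delta$. Since $g_*=R_0v_1$, we get $\|g-g_*\|_1\le\delta$. Since $v_*=v_1+\mathcal Xg_*$, we get $\|\mathcal E(g,\cdot)-v_*\|_{-1}\le C\delta$. This proves (a).

The same continuation shows that $g_*$ lies in the energy closure of the span of the functions $R_\nu(\mathcal XR_\nu)^kv_*$ with $\nu>0$.

*Step 5. Proof of (b).* We work on the lanes $\Lambda\cup(y_0+\Lambda)$. By the last remark we may replace $g_*$ and $\tau_{y_0}g_*$ by functions $g$ and $g'$ from that span and from its shift. These are polynomials in $\theta$ of bounded degree. Indeed, $v_*=\sum_n\Omega_n\xi_n\theta_n$ is linear in $\theta$, the operator $R_\nu$ preserves the Hermite degree, and $\mathcal X$ changes it by one.

With $A''=A\cap(y_0+A')$ and $y''=y_0+y'$, the sum in (b) becomes
$$\Big\langle\sum_nD^*_{n,y''}E_{A''}D_{n,y}\,g,\;g'\Big\rangle .$$
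Let $\mathsf P_{\mathsf M}$ be the operator described in (ii) that resamples the gaps outside $A''$. Here this may include lane $0$. On polynomials of bounded degree, $\mathsf P_{\mathsf M}$ is a polynomial in $\mathsf M$. The operator in the last display is a directional derivative of this polynomial at the projection onto $A''$. So it is a finite linear combination of operators $\mathsf P_{\mathsf M}$, with coefficients independent of $L$. It remains to show that $\langle\mathsf P_{\mathsf M}g,g'\rangle\to0$.

Being Taylor coefficients, $g$ and $g'$ can be approximated in $L^2$ by linear combinations of functions of the form (6.1), built from $v_*$ and $\tau_{y_0}v_*$ respectively. We may assume that they have this form.

If $0\notin A''$, then $\mathsf P^*_{\mathsf M}g'$ has bounded energy and is independent of the gaps of lane $0$. So (5.2) applies.

If $0\in A''$, then (6.1) for $g'$ gives $\langle\mathsf P_{\mathsf M}g,g'\rangle=\langle\tilde g,\tau_{y_0}v_*\rangle$. Here $\tilde g$ is a time integral of the adjoint dynamics on $y_0+\Lambda$, applied to $\mathsf P_{\mathsf M}g$. By Lemma 5.2, $\tilde g$ is thin. Its energy is bounded: derivatives in $y_0+\Lambda$ obey the energy estimate, and the others commute with that dynamics.

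Let $\bar g$ be the average of $\tilde g$ over the gaps of lane $0$. By (5.2), $\|\bar g\|^2=\langle\tilde g,\bar g\rangle\to0$. The function $\tau_{y_0}v_*$ is bounded in $L^2$ and independent of lane $0$. Therefore $\langle\tilde g,\tau_{y_0}v_*\rangle=\langle\bar g,\tau_{y_0}v_*\rangle\to0$. ∎

## 7 The feedback – Proof of Proposition 2.6

We return to the full array. Let $H=L^{1/3}(G_L-\Theta(a))$. It is invariant under shifts of the lanes, $\mathbb E D_zH=0$, and $\|H\|_1^2\le CN^d$. In this section $D_y$ denotes the family $(D_{n,y})_n$, and likewise $D_e$ for a bond $e$ between lanes. Inner products and covariances of such families include the sum over $n$.

**Lemma 7.1.** *Let $U_y$ and $V_e$ be finitely many families depending on a fixed finite set of lanes. With $C$ independent of this set, for large $L$,*
$$\Big|\sum_y\langle U_y,D_yH\rangle\Big|^2\le C\sum_{y_0,y,y'}\frac{|\operatorname{Cov}(U_y,\tau_{y_0}U_{y'})|}{(1+|y-y'-y_0|)^{d-2}},$$
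$$\Big|\sum_e\langle V_e,D_eH\rangle\Big|^2\le C\sum_{y_0,e}|\operatorname{Cov}(V_e,\tau_{y_0}V_{e-y_0})| .$$

*Proof.* We may center $U$ and $V$. By shift invariance the first sum equals $N^{-d}\sum_{y\in\mathbb T}\langle\tilde U_y,D_yH\rangle$, where $\tilde U_y=\sum_{y_0}\tau_{y_0}U_{y-y_0}$. Let $\Delta_{\mathbb T}$ be the Laplacian on $\mathbb T$. The boundary conditions at $n=0,N$ give
$$\langle DH,(N^{-2}-\Delta_{\mathbb T})DH\rangle\le C\|H\|_1^2 .$$
Since $d\ge3$, the kernel of $(N^{-2}-\Delta_{\mathbb T})^{-1}$ is at most $C(1+|y|)^{2-d}$. Cauchy–Schwarz gives the first bound. The second follows in the same way from $\sum_e\|D_eH\|^2\le C\|H\|_1^2$. ∎

Only finitely many $y_0$ contribute to these sums. In particular, for every finite $\Lambda$,
$$\|E_\Lambda H\|_1\le C_\Lambda .\tag{7.1}$$

*Proof of Proposition 2.6.* We have $\sum b_n^2=O(L)$. By (4.3), Lemma 5.3 and (7.1), it is therefore enough to show that $v_*(H)\to0$.

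Fix $J$ and take $\Lambda=[-2^{J+1},2^{J+1}]^d$ in Section 6. Let $E_r$ condition on the lanes in $[-r,r]^d$, where $r<2^{J+1}$.

*Step 1. The equation for $H$.* By (2.5) and (3.1), $\mathcal E(g,H)=\langle g,h_1+h_2\rangle$, where
$$h_1=L^{-4/3}\big(\Theta(\varphi)-\lambda G_L\big),\qquad h_2=L^{1/3}\Big(\gamma_\parallel\Theta(\Delta a)+\sum_{n,y}(a_n-a_{n-1})w_{n,y}\Big),$$
and $\Delta$ is the discrete Laplacian in $n$. The function $h_1$ is centered and shift invariant, and disjoint boxes are independent. So $\|E_rh_1\|^2\le C_rN^{-d}\|h_1\|^2\to0$ by (2.6).

Jensen's inequality and (2.6) give $\sum(a_n-a_{n-1})^2\le CL^{-2/3}$. So $E_rh_2$ is bounded in $L^2$, and its gradient has a deterministic square summable bound. By (5.2),
$$\mathcal E(E_rg,H)=\langle g,E_r(h_1+h_2)\rangle\to0\quad\text{for all }g\in\mathcal C .\tag{7.2}$$

*Step 2. Reduction to a flux.* All terms of $\mathcal E$ commute with $E_r$, except those of the bonds $e=yy'$ that leave the box. With $y$ inside and $y'$ outside,
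$$\mathcal E(E_rg,H)-\mathcal E(g,E_rH)=\Sigma_r(g):=\gamma_\perp\sum_{e=yy'}\big(\langle E_rD_eg,D_yH\rangle-\langle E_rD_yg,D_eH\rangle\big).$$
Take $g$ from Proposition 6.1(a), use (7.1), (7.2) and $v_*(E_rH)=v_*(H)$, and let $\delta\to0$. This gives, for every $r$,
$$v_*(H)=-\Sigma_r(g_*)+o(1).\tag{7.3}$$

*Step 3. Choice of a shell.* Hardy's inequality on $\mathbb Z^d$, $d\ge3$, gives
$$\sum_y(1+|y|)^{-2}\|D_yg_*\|^2\le C\|g_*\|_1^2,$$
with $C$ independent of $J$. Since $\|g_*\|_1^2=v_*(g_*)\le C\|D_0g_*\|$, the energy of $g_*$ is bounded independently of $J$. Hence for each $L$ there is $\rho\in\{2,4,\dots,2^J\}$ with
$$\sum_{\rho\le|y|_\infty<2\rho}\Big(\rho^{-2}\|D_yg_*\|^2+\sum_{e\ni y}\|D_eg_*\|^2\Big)\le\frac CJ .\tag{7.4}$$

Average (7.3) over $\rho\le r<2\rho$. The result has the form treated in Lemma 7.1, with
$$U_y=\frac{\gamma_\perp}\rho\sum_{e=yy'}E_{|y|_\infty}D_eg_*,\qquad V_e=-\frac{\gamma_\perp}\rho E_{|y|_\infty}D_yg_*,$$
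where $y$ lies in the shell and $|y'|_\infty=|y|_\infty+1$.

By Proposition 6.1(b), the terms with $y_0\ne0$ tend to zero. The case $A=A'=\emptyset$ takes care of the means. For $y_0=0$ we use $\sum_{|y|_\infty\le4\rho}(1+|y|)^{2-d}\le C\rho^2$. These terms then sum to at most
$$C\rho^2\sum_y\|U_y\|^2+C\sum_e\|V_e\|^2,$$
which is at most $C/J$ by (7.4). Thus $\limsup_L|v_*(H)|\le CJ^{-1/2}$. The left side does not depend on $J$, so it vanishes. ∎

## 8 Scaling limit – Proof of Theorem 2.2

Fix $p,q>0$ and let $\chi_n=e^{-pn/L}-e^{-qn/L}$, so that $\chi_0=0$. Let $f^{(p)}$ and $f^{(q)}$ be the functions of Proposition 2.5. In (2.5) take
$$g=\sum_n\chi_n\theta_{n,0}+f_\chi,\qquad f_\chi=(e^{p/L}-1)f^{(p)}-(e^{q/L}-1)f^{(q)} .$$
By (2.6) and shift invariance, the conditional expectation of $G_L$ given the gaps of lane $0$ has norm $O(L^{1/2})$ and energy norm $O(L^{-1/3})$. So Proposition 2.5(a) gives $\langle f_\chi,G_L\rangle=o(L)$.

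By (3.1), (2.6) and Proposition 2.5(b),
$$\mathcal E\Big(\sum_n\chi_n\theta_{n,0},\,G_L\Big)=-\sum_n(\chi_{n-1}-\chi_n)\langle w_n,G_L\rangle+O(L^{-1}),$$
$$\mathcal E^0(f_\chi,G_L)=\sum_n(\chi_{n-1}-\chi_n)\langle w_n,G_L\rangle+O(L^{-5/6}\log L).$$
The two sums cancel. By Proposition 2.6, (3.1) and Proposition 2.5(c),
$$\begin{aligned}\mathcal X(f_\chi,G_L)&=-\sum_na_n\langle w_n-w_{n+1},f_\chi\rangle+o(L^{-2/3})\\&=-\kappa L^{-5/3}\sum_na_n\big(p^{5/3}e^{-pn/L}-q^{5/3}e^{-qn/L}\big)+o(L^{-2/3}).\end{aligned}$$

The functions $x\mapsto a_{\lceil Lx\rceil}$ are bounded in $L^2(\mathbb R_+)$. Let $a$ be a weak limit point, and denote Laplace transforms by a hat. Multiplying (2.5) by $L^{2/3}$ and passing to the limit, we obtain
$$(\lambda-\kappa p^{5/3})\,\hat a(p)-(\lambda-\kappa q^{5/3})\,\hat a(q)=\hat\varphi(p)-\hat\varphi(q).$$

Choose $q$ with $\kappa q^{5/3}=\lambda$. The process $X$ has no negative jumps, so optional stopping gives $\mathbb E_xe^{-\lambda\tau}=e^{-qx}$. For $p\ne q$, Dynkin's formula then yields
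$$\hat a(p)=\frac{\hat\varphi(p)-\hat\varphi(q)}{\lambda-\kappa p^{5/3}}=\int_0^\infty\varphi(x)\,\mathbb E_x\int_0^\tau e^{-\lambda t-pX_t}\,dt\,dx .$$
This determines $a$. Now $L^{-1}\sum_n\psi(n/L)a_n$ is the Laplace transform in $t$ of the left side of (2.4). So (2.4) holds after Laplace transformation, for every $\lambda>0$.

To remove the transform, take $\varphi$ complex and $\psi=\bar\varphi$. Both sides of (2.4) are then Fourier transforms of finite positive measures, being diagonal matrix elements of contraction semigroups. The Stieltjes transforms of these measures converge by what we have just shown. Their total masses converge too, since (2.4) holds at $t=0$. Hence the measures converge weakly, and their Fourier transforms converge locally uniformly. Polarization gives (2.4) for all $\varphi$ and $\psi$. ∎
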